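# Finite-time splitting of an unstable circular domain in a reaction-diffusion system with fast inhibitor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar FitzHugh–Nagumo system is studied in the limit of a short-range activator. Its domain walls are proved to follow an area-preserving non-local contour dynamics. It is then proved, for the reaction-diffusion equations themselves, that every generic small perturbation of a sufficiently large circular domain makes it split in finite time. Suitable arbitrarily small perturbations of a domain of rescaled radius $R$ produce at least $cR^{3/2}$ pieces, with $c>0$ fixed.

## I. Introduction

Localized domains in chemical and semiconductor media often lose their round shape, and then either grow into labyrinths or break apart. A basic model of this behavior is the FitzHugh–Nagumo system in the plane,

$$\theta_t=\Delta\theta+\theta-\theta^3+\eta,\qquad \alpha^{-1}\eta_t=\epsilon^{-2}\Delta\eta-(\theta+\eta-A).\tag{1}$$

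Here $\epsilon$ and $\alpha$ are the ratios of the length and time scales of the activator $\theta$ to those of the inhibitor $\eta$.

Ohta, Mimura and Kobayashi [1] and Muratov and Osipov [2] analyzed the transverse instability of domain walls by formal asymptotics. Goldstein, Muraki and Petrich [3] found labyrinths for weak coupling. Muratov [4] formally derived a contour dynamics for domains of size $\epsilon^{-2/3}$ when $\alpha\gg\epsilon$, and noted that it conserves area with logarithmic accuracy. From its form and from simulations he concluded that the instability ends in splitting.

Later evidence has also been numerical or formal, both for this system [5] and for related spot and droplet models [6]. Sharp-interface limits have been justified in other scalings [7,8], in some cases past singularities, but these results do not determine the topology of the pattern. Ren and Wei [9] constructed oval equilibria near the instability threshold. Self-intersection is known for some forced curvature flows started from specially prepared curves [10]. We know of no earlier proof that the instability of a round domain changes its topology.

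This paper gives such a proof. Put

$$\delta=\epsilon^{2/3},\qquad \beta=\ln(1/\delta),\qquad \gamma=3\sqrt2 .$$

Measure length in units of $\delta^{-1}$ and time in units of $\delta^{-2}$, and write $\theta=u$, $\eta=\delta v$. Then

$$\delta^2(u_t-\Delta u)=u-u^3+\delta v,\qquad \tau v_t=\Delta v-\delta v-(u-A),\qquad \tau=\delta^3/\alpha .\tag{2}$$

We fix $R>0$ and let $\epsilon\to0$ with

$$A+1=\big(\tfrac34R^2+o(1)\big)\delta\beta,\qquad \epsilon^{4/3}|\ln\epsilon|^4\le\alpha\le\infty .\tag{3}$$

This range of $\alpha$ contains the fast-inhibitor range $\alpha\gg\epsilon$.

Initial data have *shape* $\Omega_0$ if $v=O(\beta)$, $|u|\le1+O(\delta\beta)$, and, off a layer of width $o(1)$ around $\partial\Omega_0$, $u=1+O(\delta\beta)$ inside $\Omega_0$ and $u=-1+O(\delta\beta)$ outside.

The limiting law for the outward normal velocity is

$$V=-\kappa-\gamma\phi_\Omega+\lambda(t),\qquad \phi_\Omega(x)=-\frac1{2\pi}\int_\Omega\ln|x-y|\,dy,\qquad |\Omega|=\pi R^2,\tag{4}$$

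where $\kappa$ is the curvature and $\lambda$ preserves the area. The disc is a stationary solution, unstable for $R>\sqrt2$.

**Theorem 1.** *Let $\Omega(t)$, $0\le t\le T$, be a smooth solution of (4). For initial data of shape $\Omega(0)$, $u\to1$ inside $\Omega(t)$ and $u\to-1$ outside, locally uniformly away from the boundary.*

We say that $\Omega_0$ *splits into at least $N$ pieces* if there are a time $T$, a compact set $\mathcal J$, and $N$ points in distinct components of $\mathbb R^2\setminus\mathcal J$ with the following property. For all initial data of shape $\Omega_0$, $u(\cdot,T)\to-1$ uniformly near $\mathcal J$ and $u(\cdot,T)\to1$ uniformly near each of the points. Thus the pieces and the gaps between them are much wider than the walls.

**Theorem 2.** *There is an absolute constant $k_0$ such that the following hold for integers $k\ge k_0$.*

*(a) Suppose that*

$$2(k-1)k(2k-1)<\gamma R^3<2k(k+1)(2k+1).\tag{5}$$

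*Let $g(\vartheta)$ be a smooth function of the polar angle, with zero mean and non-zero $k$-th Fourier coefficient. For all sufficiently small $a>0$, the domain $\{|x|^2<R^2+ag(\vartheta)\}$ splits into at least two pieces.*

*(b) Suppose that $k\le R^{3/2}/k_0$. There are perturbations of the disc of radius $R$, of the same area and arbitrarily small in $C^\infty$, that split into at least $k+1$ pieces.*

The intervals (5) cover all large $R$ except a discrete sequence, and the condition on $g$ is open and dense.

Section II reduces (2) to statements about moving curves. Section III shows that the walls follow any approximate solution of (4). Section IV follows the instability from arbitrarily small amplitude through the change of topology.

## II. Reduction to a free boundary problem

We first remove the part of the activator that is slaved to the inhibitor. Let

$$\delta^2(b_t-\Delta b)+2b=\delta v,\qquad w=u-b,\qquad F=\gamma b/\delta .$$

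Choose $b(\cdot,0)=O(\delta\beta)$ so that initially $|w|\le1$, and $w=\pm1$ off the layer. Substitution gives

$$\delta^2(w_t-\Delta w)=(1-w^2)\Big(w+\frac{\delta F}{\sqrt2}\Big)-3wb^2-b^3 .\tag{6}$$

The forcing now carries the factor $1-w^2$. This lets us use signed-distance barriers of the classical kind [11] with no control of $F_t$.

Put $S_\pm(t)=\{x:\pm w\ge1-\epsilon\}$. Let $d_\Omega$ be the signed distance to $\partial\Omega$, positive inside. The solution is *$q$-close* to $\Omega$ if $\{\pm d_\Omega\ge q\}\subset S_\pm$.

**Lemma 1.** *Fix $\mu>0$, let $\epsilon$ be small in terms of $\mu$, and suppose that $|F|\le\beta^2$ up to time $t_1$. Then $|w|\le1+\epsilon$. Let $\rho(x,t)$ be continuous. Where $|\rho|<2\sqrt\delta$, let it be $C^2$ in $x$ and $C^1$ in $t$, with $|\nabla\rho|=1$, $|\rho_t|+|\Delta\rho|\le1/\delta$ and*

$$\rho_t\le\Delta\rho+F-\mu .\tag{7}$$

*If $\{\rho>-\sqrt\delta\}\subset S_+$ at time $t_0$, then $\{\rho\ge\sqrt\delta\}\subset S_+$ on $[t_0,t_1]$. The same holds for $S_-$ with $-F$ in place of $F$.*

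*Proof.* For bounded $w$, the last two terms in (6) are $O(\delta^2\beta^4)=o(\epsilon)$. Hence $1+\epsilon$ is a supersolution and $-1-\epsilon$ is a subsolution.

Cut off $\tanh(s/\sqrt2)$ to a function $\Theta(s)$ with $|\Theta|\le1$ that equals $\pm1$ for $\pm s\ge\delta^{-1/2}$. The errors are exponentially small. For $\Theta(\rho/\delta)-\epsilon$, the left side of (6) minus the right side is

$$(1-\Theta^2)\Big[\frac{\delta}{\sqrt2}(\rho_t-\Delta\rho-F)+3\epsilon\Big]-2\epsilon+o(\epsilon).$$

This is negative because $\epsilon=\delta^{3/2}$. The comparison principle gives the claim. ∎

Call a time interval of length $\beta^{-3}$ a *window*. Apply Lemma 1 to discs shrinking at speed $2\beta^2$. It shows that a $q$-close solution stays $(q+o(1))$-close during a window.

**Lemma 2.** *Suppose that on $[0,t]$ we have $|F|\le\beta^2$ and $S_-$ contains the exterior of a fixed disc $B_L$. Then $|F|\le C\beta$ on $[0,t]$.*

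*Suppose also that $U\subset\Omega\subset U'\subset B_L$, and that $U\subset S_+$ and $\mathbb R^2\setminus U'\subset S_-$ throughout the window ending at $t$. Then, uniformly in these sets and in $x\in B_L$,*

$$\big|F(x,t)-F(0,t)+\gamma[\phi_\Omega(x)-\phi_\Omega(0)]\big|\le\frac\gamma{2\pi}\int_{U'\setminus U}\Big|\ln\frac{|x-y|}{|y|}\Big|\,dy+o(1),\tag{8}$$

$$\pi R^2-|U'|-o(1)\le\frac{4\pi}{\gamma\beta}F(0,t)\le\pi R^2-|U|+o(1).\tag{9}$$

*Proof.* With $z=b/\delta$ we have the linear system

$$\delta^2(z_t-\Delta z)+2z=v,\qquad \tau v_t-\Delta v+\delta(v+z)=A-w .$$

By (3), $\tau\beta^4\le\delta/3$. The maximum principle therefore bounds $(|z|,|v|)$, for the homogeneous system, by a multiple of $(2,3)e^{-\beta^4t}$. So data of size $O(\beta)$ become $o(1)$ after one window.

Define the commuting operators

$$\mathcal Hf=\int_0^\infty2e^{-2s}e^{\delta^2s\Delta}f(t-\delta^2s)\,ds,\qquad \mathcal Gf=\int_0^\infty e^{-\delta s}e^{s\Delta}f(t-\tau s)\,ds .$$

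Their norms on $L^\infty$ are $1$ and $1/\delta$. For a source given at all earlier times, the bounded solution is

$$F=\frac{\sqrt2(A+1)}\delta-\gamma\sum_{n\ge1}\Big(-\frac\delta2\Big)^{n-1}(\mathcal{HG})^n\,\frac{w+1}2,\qquad v=\mathcal G(A-w-\delta z).\tag{10}$$

Extend $w$ to $t<0$ by its initial value. Write $(w+1)/2=\chi+O(\epsilon)$, where $0\le\chi\le1$ and $\chi$ is supported in $B_L$. The remainder contributes $O(\epsilon/\delta)=o(1)$ to (10).

We have $|e^{s\Delta}\chi|\le C/(1+s)$ and $|\nabla e^{s\Delta}\chi|\le C\min(s^{-1/2},s^{-3/2})$. Hence

$$\mathcal G\chi=O(\beta),\quad \nabla\mathcal G\chi=O(1),\quad \delta\mathcal G^2\chi=O(1),\quad \delta\nabla\mathcal G^2\chi=O(\sqrt\delta).$$

This proves that $F$ and $v$ are $O(\beta)$. It also shows that the terms with $n\ge2$ sum to $O(1)$, with gradient $o(1)$.

For the second assertion, replace $\chi$ by $1_\Omega$ before the window. This changes $F(\cdot,t)$ by $o(1)$. We may then take $1_U\le\chi\le1_{U'}$ at all times.

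The operator $\mathcal H$ averages over earlier times and over distances $O(\delta)$, so it suffices to estimate $\mathcal G\chi$. For the heat kernel $p_s$, the difference $p_s(y)-p_s(x-y)$ has a sign independent of $s$, and

$$\int_0^\infty[p_s(y)-p_s(x-y)]\,ds=\frac1{2\pi}\ln\frac{|x-y|}{|y|}.$$

Apply this to $1_\Omega$ and to $|\chi-1_\Omega|\le1_{U'\setminus U}$. Removing the factor $e^{-\delta s}$ costs $O(\delta\beta)$, and (8) follows. Finally, $\mathcal G1_U(0)=\beta|U|/4\pi+O(1)$, and likewise for $U'$. With (3) this gives (9). ∎

The barriers used below keep the exterior of a fixed disc in $S_-$ as long as $|F|\le\beta^2$. Lemma 2 then improves this bound to $C\beta$. By continuity the bound never fails, and we do not mention it again.

## III. Non-local contour dynamics at fixed area

For $k>0$, now measure length in units of $R/k$, time in units of $2/(\gamma R)$, and $F$ in the resulting unit of velocity. Equation (4) becomes

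$$V=-\nu\kappa-\frac2k\phi_\Omega+\lambda(t),\qquad |\Omega|=\pi k^2,\qquad \nu=\frac{2k^2}{\gamma R^3}.\tag{11}$$

In (7), $\Delta\rho$ becomes $\nu\Delta\rho$. In (8), $\gamma$ becomes $2/k$. By (9), $F(0,t)\to-\infty$ if $|U|$ exceeds $\pi k^2$ by a fixed amount, and $F(0,t)\to+\infty$ if $|U'|$ falls short of it by a fixed amount.

Call a domain of area $\pi k^2$ *$M$-regular* if

- it lies in $B_{Mk}$;
- its signed distance is smooth within $1/M$ of the boundary;
- its boundary has length at most $Mr$ in every disc of radius $r$.

**Lemma 3.** *There is $\Lambda=\Lambda(M)$, independent of $k$ and of $\nu\le1$, with the following property. Let $\Omega(t)$, $t_0\le t\le t_1$, be a smooth family of $M$-regular domains satisfying (11) up to a residual of size at most $E(t)$, with $E$ and $\lambda$ continuous. Let $q'=\Lambda q+E$ and $0<q\le1/(10M)$. If the solution of (2) is $q(t_0)/2$-close to $\Omega(t_0)$ at time $t_0$, then for small $\epsilon$ it is $5q(t)$-close to $\Omega(t)$ on $[t_0,t_1]$.*

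*Proof.* Write $d=d_{\Omega(t)}$. The uniform part of $F$ may be large, so we absorb it in a shift of the barriers. Put $m=0$ on the first window, and afterwards

$$m'=F(0,t)+\tfrac2k\phi_\Omega(0)-\lambda(t).$$

Suppose that from the end of that window up to some time

$$|m|\le3q,\qquad |d_t+m'-\nu\Delta d-F|\le q'-q\quad\text{where }|d|\le5q.\tag{12}$$

Lemma 1 applies to $\rho=d+m-q$ for $S_+$ and to $\rho=-(d+m+q)$ for $S_-$. These functions vary by $o(1)$ during a window. Thus Lemma 2 applies with $U=\{d\ge5q\}$ and $U'=\{d>-5q\}$.

The band $U'\setminus U$ has area at most $Cqr$ in every disc of radius $r$. Summing over dyadic annuli about $x$ and about $0$ bounds the integral in (8) by $Cqk$. Its contribution to $F$ is therefore $O(q)$.

Let $\bar x$ be the boundary point nearest to $x$. Then $d_t=V(\bar x)$ and $\Delta d=-\kappa(\bar x)+O(q)$. Also $|\nabla\phi_\Omega|\le Ck$. So the second expression in (12) is at most $E+Cq$, with $C=C(M)$. Taking $\Lambda=C+2$ makes that inequality strict, including at the end of the first window.

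If $m$ reaches $3q$, then $\{d\ge-q\}\subset S_+$ throughout the preceding window. The boundary has length at least $2\pi k$, so this set has area at least $\pi k^2+\pi kq$. By (9), $m'<0$, which is impossible at the first such time. The value $m=-3q$ is excluded in the same way, using $U'=\{d>q\}$.

Hence (12) persists up to $t_1$. ∎

Theorem 1 follows by choosing $k$ with $\nu\le1$, taking $E=0$, and letting $q(0)\to0$.

## IV. Splitting of a circular domain

From now on $k$ is a large integer and $\nu$ is small. Unless stated otherwise, constants are independent of both.

### A. An exact solution for the wall

Use the coordinates $X=k\vartheta$ and $Y$, where $|x|^2=k^2+2kY$. They preserve area. On a bounded range of $Y$ they distort lengths by a factor $1+O(1/k)$. A $2\pi$-periodic curve in the $(X,Y)$ plane wraps onto a closed curve, which we identify with the domain it bounds.

If $\int Y\,dX=0$ over a period, that domain has area $\pi k^2$, and for bounded $Y$

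$$-\tfrac2k[\phi_\Omega(x)-\phi_\Omega(0)]=\tfrac k2+Y+O(k^{-1}\ln k).\tag{13}$$

For the disc this is a direct computation. The domain differs from the disc by $k$ neutral cells of bounded size, and a cell at distance $s$ changes $\phi$ by $O(1/(1+s))$. Summing gives (13).

The leading-order law is therefore $V=Y$. It describes motion at unit speed in the hyperbolic half-plane, which suggests taking envelopes of circles tangent to the axis. For a periodic $C^2$ profile $D(\xi)$ and an amplitude $H$, define the curve $\mathcal C(H)$ by

$$\tan\frac\psi2=\frac{HD'}2,\qquad X=\xi-\frac{HD}2\sin\psi,\qquad Y=\frac{HD}2(1+\cos\psi).\tag{14}$$

Differentiation gives

$$\partial_\xi(X,Y)=\big(1-\tfrac12HD\psi_\xi\big)(\cos\psi,\sin\psi),\qquad (-\sin\psi,\cos\psi)\cdot H\partial_H(X,Y)=Y .$$

Thus $\mathcal C(H_0e^t)$ solves $V=Y$. It is immersed for all $H$ if $DD''\le0$.

We always take $D(\xi+\pi)=-D(\xi)$. The curve is then invariant under $(X,Y)\mapsto(X+\pi,-Y)$, so $\int Y\,dX=\int Y\,ds=0$ over a period.

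A half-wave $D=\cos\xi$, $|\xi|\le\pi/2$, gives an arc in $Y\ge0$ with fixed ends and strictly decreasing $\psi\in(-\pi,\pi)$. With its chord it bounds a symmetric convex *lobe*. For $H\le2$ the lobe does not overhang the chord. For $H>2$ its half-width is

$$W(H)=\arcsin(2/H)+\tfrac12\sqrt{H^2-4},$$

attained at height $\frac12\sqrt{H^2-4}$. The function $W$ increases from $\pi/2$ to $\infty$.

The half-wave $\pm\ell\cos(\xi/\ell)$ gives the same lobe dilated by $\ell$, and reflected for the minus sign. Upper lobes belong to the domain, and lower lobes to its exterior. We use two profiles.

**Profile (a)** is $D=\cos\xi$. The curve is embedded until the amplitude $H_*$ with $W(H_*)=\pi$, when neighboring lobes of equal sign touch. Let $\mathcal J$ be the line $Y=\text{const}$ through the lower contact points. Mark the origin and one point of an upper lobe.

**Profile (b)** consists of consecutive half-waves with

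$$\ell=\tfrac25,\tfrac15,\tfrac25,\tfrac25,\tfrac15,\tfrac25\qquad\text{and signs}\qquad-,+,-,+,-,+ .$$

It is $C^2$ and satisfies $DD''\le0$ and $D(\xi+\pi)=-D(\xi)$. The curve is embedded until the amplitude $H_*$ with $W(H_*)=3\pi/4$. At that amplitude each large lobe overhangs by $\pi/10$, so the two large lobes flanking a small one touch.

All other neighbors of equal sign are separated by a chord of length $2\pi/5$. They do not reach the vertical line through its midpoint. Around each small upper lobe, draw a rectangle whose bottom passes through the lower contact point, whose sides lie on the axes of the two flanking lobes, and whose top lies above all lobes. Let $\mathcal J$ be the union of these $k$ rectangular contours. Mark the origin and one point in each small upper lobe.

In both cases $\mathcal J$ separates the marked points. It lies in the open exterior of $\mathcal C(H_*)$, except at contact points with $Y<0$, which it crosses along the normal.

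### B. Growth of small perturbations

For a graph $Y=h(X,t)$ of period $2\pi k$ and zero mean, Eq. (11) reads

$$h_t=\mathcal N(h):=J\Big(G-\frac{\langle JG\rangle}{\langle J\rangle}\Big),\qquad G=-\nu\kappa-\tfrac2k\phi_\Omega,\qquad J=\frac{ds}{dX},$$

where $s$ is arclength on the wrapped curve and $\langle\cdot\rangle$ is the mean in $X$.

The map $\mathcal N:C^2\to C^0$ is analytic and bounded on a small complex ball, uniformly in $k$ and $\nu$. This is clear for $J$ and $\kappa$. For the potential, compare the domain with the disc of radius $r=|x|$. Up to a constant,

$$-\frac2k\phi_\Omega(x)=\frac{r^2}k\ln\frac rk+\frac1{2\pi k}\int_0^{2\pi k}\!dX'\int_{h(X)}^{h(X')}\ln(4\varsigma^2Q)\,dY',$$

where $r'^2=k^2+2kY'$ and

$$\varsigma=\sin\frac{X-X'}{2k},\qquad Q=\frac{rr'}{k^2}+\frac{(h(X)-Y')^2}{(r+r')^2\varsigma^2}.$$

Parametrize $Y'$ linearly between its limits. Since $|h(X)-h(X')|\le\pi k|\varsigma|\,\|h_X\|_\infty$, the factor $Q$ is analytic in $h$ and close to $1$. This proves the claim.

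Linearizing these formulas gives $\mathcal L=\mathcal N'(0)$. It acts on $e^{\pm ij\vartheta}$ by the known growth rates [1,2]

$$\sigma_j=1-\frac1j-\nu\,\frac{j^2-1}{k^2},\qquad j\ge1.\tag{15}$$

They are strictly concave in $j$. Condition (5) says exactly that $\sigma_k$ is the unique maximum, and it implies $\nu\le1/(k-1)$.

The multilinear Taylor terms of $\mathcal N$ commute with rotations. Hence they obey the Leibniz rule and act continuously on smooth functions. For the same reason, they map Fourier modes to the mode with the sum of their frequencies.

For real $2\pi$-periodic trigonometric polynomials of zero mean, (13) shows that as $1/k,\nu\to0$,

$$\mathcal N(h)\to\mathcal N_\infty(h)=J_\infty\Big(h-\frac{\langle J_\infty h\rangle}{\langle J_\infty\rangle}\Big),\qquad J_\infty=\sqrt{1+h_X^2}.$$

By Vitali's theorem and polarization, the Taylor terms converge as well.

**Lemma 4.** *Let $D$ be a trigonometric polynomial with $D(\xi+\pi)=-D(\xi)$, and suppose that $\mathcal C(H)$ is embedded for $0\le H\le H_1$. Fix $q_1>0$, and let $1/k$ and $\nu$ be sufficiently small.*

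*(i) There are initial graphs of zero mean, arbitrarily small in $C^\infty$, whose solutions become $q_1$-close to $\mathcal C(H_1)$ for small $\epsilon$.*

*(ii) If $D=\cos\xi$ and (5) holds, the same is true of the graph $ah_0$ for all small $a>0$, whenever $h_0$ is smooth, has zero mean, and has $k$-th harmonic $\cos X$.*

*Proof.* We use Grenier's method of high-order approximate solutions [12]. Choose $M$ so that all small $C^2$ graphs and all the curves $\mathcal C(H)$, $H\le H_1$, are $M$-regular. Take $\Lambda$ from Lemma 3, and fix $n$ with $\frac34(n+1)\ge\Lambda+1$.

Let $N_j$ be the coefficient of $a^j$ in $\mathcal N(\sum_{i<j}a^ih_i)$, and consider

$$\partial_th_1=\mathcal Lh_1,\qquad \partial_th_j=\mathcal Lh_j+N_j(h_1,\dots,h_{j-1}),\quad 2\le j\le n.\tag{16}$$

If $\|h_j(t)\|_{C^2}\le C\,\Gamma(t)^j$, Cauchy's estimates show that $\sum a^jh_j$ solves (11) with residual $O((a\Gamma)^{n+1})$, provided $a\Gamma$ is small.

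*Step 1: a solution issuing from the disc.* On $2\pi$-periodic trigonometric polynomials of zero mean and degree at most $n\deg D$, the eigenvalues of $\mathcal L$ lie in $[\frac34,1]$ and tend to $1$. For $t\le0$, solve (16) by

$$\varphi_1=e^{t\mathcal L}D,\qquad \varphi_j(t)=\int_{-\infty}^te^{(t-s)\mathcal L}N_j(\varphi_1,\dots,\varphi_{j-1})(s)\,ds .$$

By induction, $\|\varphi_j(t)\|_{C^2}\le Ce^{3jt/4}$.

Fix a small $H_0$ and apply Lemma 3 to $\sum H_0^j\varphi_j(t)$ on $[-T,0]$. The initial graph tends to zero in $C^\infty$ as $T\to\infty$. Taking $q(-T)$ small, we find that at time $0$ the solution is $CH_0^{n+1}$-close to

$$h^*=\sum_{j\le n}H_0^j\varphi_j(0).$$

*Step 2: generic data.* In case (ii), put $\sigma=\sigma_k$. Solve (16) with $h_1(0)=h_0$ and $h_j(0)=0$ for $j\ge2$. Since $\sigma$ is the unique largest growth rate, $e^{-\sigma t}h_1(t)\to\cos X$ in every Sobolev norm. Duhamel's formula and induction then give

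$$e^{-j\sigma t}h_j(t)\to(j\sigma-\mathcal L)^{-1}N_j(\varphi_1(0),\dots,\varphi_{j-1}(0))=\varphi_j(0).$$

After a time independent of $a$, the residual is therefore at most $C(ae^{\sigma t})^{n+1}$, with a uniform $C$. Before that time it is at most $C'a^{n+1}$, where $C'$ may depend on $R$ and $h_0$.

Define $T$ by $ae^{\sigma T}=H_0$, and take $q(0)=a^{n+1}$. Then

$$q(T)\le CH_0^{n+1}+C''a^{n+1}(H_0/a)^{\Lambda/\sigma},$$

with $C''$ independent of $a$. The last term tends to zero with $a$, and $\sum a^jh_j(T)\to h^*$. So for small $a$ the solution again becomes $CH_0^{n+1}$-close to $h^*$.

*Step 3: the nonlinear stage.* For small $H$, the curve $\mathcal C(H)$ is a graph $HD+\cdots$ that depends smoothly on $H$. It solves $H\partial_Hh=\mathcal N_\infty(h)$. Its Taylor coefficients obey the limiting form of the recursion in Step 1, so they are the limits of $\varphi_j(0)$ as $1/k,\nu\to0$. Hence, for small $1/k$ and $\nu$, the solution is $CH_0^{n+1}$-close to $\mathcal C(H_0)$.

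By (13), the family $\mathcal C(H_0e^t)$ has residual $O(\nu+k^{-1}\ln k)$. Lemma 3 carries the solution to $\mathcal C(H_1)$ with error at most

$$C\big(H_0^{n+1}+\nu+k^{-1}\ln k\big)(H_1/H_0)^\Lambda .$$

Here $C$ is independent of $H_0$, and $n+1>\Lambda$. Choose $H_0$ small, and then $1/k$ and $\nu$ small. ∎

### C. Passage through the contact

**Lemma 5.** *For either profile there is $\omega>0$ such that the following holds for small $1/k$ and $\nu$. If the solution is $\omega^2$-close to $\mathcal C_*=\mathcal C(H_*)$, then a time $\omega$ later, for small $\epsilon$, a fixed neighborhood of $\mathcal J$ lies in $S_-$ and fixed neighborhoods of the marked points lie in $S_+$.*

*Proof.* Reset the time to zero. Choose $B$ with $|Y|\le B-1$ on $\mathcal C_*$, and put $r_1=(B+3)\omega$. Constants below are independent of $\omega$. We take $1/k$ and $\nu$ small in terms of $\omega$, so that the distortion of distances of order $\omega$ is at most $\omega^2$.

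Put $m=0$ on the first window and $m'=F(0,t)+k/2$ afterwards. Suppose that from the end of that window up to some time $t\le\omega$,

$$|m|\le\omega,\qquad |F-m'-Y|\le K_1\omega\quad\text{for }|Y|\le B+1 .\tag{17}$$

*Barriers.* Start with the circles $Y=\mp(B-\frac12)$ and displace them radially by $m\mp(B+2)t$. Lemma 1 gives $\{Y\le-B\}\subset S_+$ and $\{Y\ge B\}\subset S_-$.

Next let $p$ be any point with $|Y(p)|\le B$ at distance at least $r_1$ from $\mathcal C_*$. Use the upper sign if $p$ is in the domain and the lower sign otherwise. Consider the disc about $p$ of radius

$$r_1\pm\big(tY(p)+m(t)\big)-K\omega(\omega+t).\tag{18}$$

For small $\omega$ this radius lies between $\omega$ and $2r_1$. On the boundary of the disc, $Y=Y(p)+O(\omega)$, and the curvature term is at most $\nu/\omega\le\omega$. So Lemma 1 applies with $K=K_1+C$. The disc stays in $S_\pm$, up to an $o(1)$ change of radius.

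*The field.* In particular, all points at distance at least $r_1$ from $\mathcal C_*$ keep their phase. The remaining band has area at most $C\omega r$ in every disc of radius $r$. Equations (8) and (13) give $|F-m'-Y|\le C\omega$, with $C$ independent of $K_1$. Taking $K_1=C+1$ makes the second inequality in (17) strict.

*The area.* Call $y\in\mathcal C_*$ good if both open discs of radius $r_1$ tangent at $y$ miss $\mathcal C_*$. The curve is $C^2$ and has finitely many contact points per period. So the other points have length per period tending to zero with $\omega$, and their normal segments of length $2r_1$ cover area $o(\omega)$ per period.

The normal segments $y+\zeta\mathbf n$, $|\zeta|<r_1$, over good points are disjoint, with Jacobian $1+O(\omega)$. Here $\mathbf n$ is the outward normal. By (18), on each such segment the phase is $+$ for $\zeta<tY(y)+m-C\omega^2$ and $-$ for $\zeta>tY(y)+m+C\omega^2$.

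We thus obtain sets $U,U'$ for (9) whose areas exceed $\pi k^2$ by

$$\int(tY+m)\,ds+o(\omega)=\ell_*m+o(\omega)$$

per period, where $\ell_*$ is the length of one period. Choose $\omega'=o(\omega)$ so that the error is less than $\ell_*\omega'/2$. By (9), $m'<0$ when $m=\omega'$, and $m'>0$ when $m=-\omega'$. Hence $|m|\le\omega'$, and (17) holds up to time $\omega$.

*The necks.* Let $y_0$ be a contact point on $\mathcal J$. Each of the two lower lobes meeting there contains a disc of radius $r_1$ tangent at $y_0$. By (18), at time $\omega$ these discs have grown by $\omega|Y(y_0)|-o(\omega)>0$. They cover a neighborhood of the part of $\mathcal J$ within distance $r_1$ of $y_0$.

For small $\omega$, the rest of $\mathcal J$ and the marked points are at distance at least $r_1$ from $\mathcal C_*$. They keep their phases, together with fixed neighborhoods. ∎

### D. Proof of Theorem 2

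Take profile (a) or (b), and fix $\omega$ from Lemma 5. Choose $H_1<H_*$ so that the parametrizations of $\mathcal C(H_1)$ and $\mathcal C_*$ differ by less than $\omega^2/20$.

In case (b), approximate $D$ in $C^2$ by a trigonometric polynomial with odd harmonics. By (14), the curves change little in $C^1$, uniformly for $H\le H_1$. They therefore remain embedded, and we may arrange that they move by less than $\omega^2/20$.

Lemma 4 with $q_1=\omega^2/4$ now brings the solution $\omega^2$-close to $\mathcal C_*$. Lemma 5 gives the splitting, since $u-w\to0$ uniformly.

Both lemmas need only that $1/k$ and $\nu$ be smaller than an absolute constant. In case (a) this follows from $k\ge k_0$ and $\nu\le1/(k-1)$. A rotation and a rescaling of $a$ put the initial domain in the form required by Lemma 4(ii). In case (b) it follows from $\nu\le k_0^{-2}$. ∎

## V. Conclusion

For large radius, the transverse instability does lead to splitting, as predicted in [4]. The result holds for the reaction-diffusion system itself, through the change of topology, and for $\alpha$ as small as $\epsilon^{4/3}|\ln\epsilon|^4$. The proof also identifies the mechanism. The wall of a large domain obeys $V\approx Y$, so indentations widen as they deepen, until they meet and cut the necks between them. In the generic case, Lemma 5 applied to the upper contact points shows that the detached part is a closed ring.

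Theorems 1 and 2 together show that the contour dynamics (4) has no smooth embedded solution for all time from these initial domains. Since $\gamma$ can be scaled out, this applies to the limiting contour equation of any system in the class considered in [4].

Unlimited fingering is excluded in (4) at every $R$ by an elementary estimate. Smooth solutions decrease the energy $|\partial\Omega|+\frac\gamma2\int_\Omega\phi_\Omega$. A connected domain has diameter at most $|\partial\Omega|/2$, so its energy is at least $|\partial\Omega|-\frac14\gamma\pi R^4\ln(|\partial\Omega|/2)$. Its perimeter therefore stays bounded.

Theorem 2 has limits. It treats the cubic nonlinearity, with $\epsilon\to0$ taken after the perturbation is fixed. It requires large $R$; some such restriction is expected, since stable dumbbells near threshold are reported in [4]. It does not show that the pieces stay apart or divide again, so repeated self-replication and the filling of the plane are not proved here.

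## References

[1] T. Ohta, M. Mimura and R. Kobayashi, Physica D **34**, 115 (1989).

[2] C. B. Muratov and V. V. Osipov, Phys. Rev. E **53**, 3101 (1996).

[3] R. E. Goldstein, D. J. Muraki and D. M. Petrich, Phys. Rev. E **53**, 3933 (1996).

[4] C. B. Muratov, *Self-replication and splitting of domain patterns in reaction-diffusion systems with fast inhibitor*, arXiv:patt-sol/9605008.

[5] C. B. Muratov and V. V. Osipov, arXiv:patt-sol/9607002; C. B. Muratov, Phys. Rev. E **66**, 066108 (2002).

[6] T. Kolokolnikov, M. J. Ward and J. Wei, J. Nonlinear Sci. **19**, 1 (2009); H. Garcke, K. F. Lam, R. Nürnberg and A. Signori, arXiv:2601.11155.

[7] X. Chen, Trans. Amer. Math. Soc. **334**, 877 (1992); P. Soravia and P. E. Souganidis, SIAM J. Math. Anal. **27**, 1341 (1996); D. Hilhorst, E. Logak and R. Schätzle, Interfaces Free Bound. **2**, 267 (2000).

[8] D. Golovaty, Quart. Appl. Math. **55**, 243 (1997); X. Chen, D. Hilhorst and E. Logak, Interfaces Free Bound. **12**, 527 (2010).

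[9] X. Ren and J. Wei, SIAM J. Appl. Math. **70**, 1120 (2009).

[10] U. F. Mayer and G. Simonett, Differential Integral Equations **13**, 1189 (2000); J. H. von Brecht, S. G. McCalla and E. H. Kim, arXiv:2311.01633.

[11] L. C. Evans, H. M. Soner and P. E. Souganidis, Comm. Pure Appl. Math. **45**, 1097 (1992).

[12] E. Grenier, Comm. Pure Appl. Math. **53**, 1067 (2000).
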